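\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\epsilon}
\newcommand{\cinf}{c^*_{\inf}(\xi)}
\newcommand{\csup}{c^*_{\sup}(\xi)}
\newcommand{\clin}{\bar c(\xi)}

\title{Elementary Proofs of Spreading and Linear Determinacy for Periodic
Competition Systems with Nonlocal Dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} This paper gives short proofs of the three theorems of
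Kong, Rawal and Shen on two competing species with nonlocal dispersal in a
habitat periodic in time and space: the spreading speed interval is finite and
bounded below by the linear speed, it is a single point when the habitat depends
on time only, and it reduces to the linear speed under conditions on the
coefficients. Linear determinacy follows from one comparison with a solution of a
scalar linear equation, and holds under a weaker hypothesis than before. The other
two theorems follow from one iteration lemma. No principal eigenfunction,
traveling wave, or scalar spreading theorem is used.

\bigskip
\noindent{\bf Key words.} Competition system, nonlocal dispersal, periodic
habitat, spreading speed, linear determinacy, comparison principle.

\section{Introduction}

This paper deals with the speed at which one species displaces another in the
system
\begin{equation}\label{main}
\begin{cases}
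u_t=\D u+u\big(a_1(t,x)-b_1(t,x)u-c_1(t,x)v\big),& x\in\RR^N,\\
v_t=\D v+v\big(a_2(t,x)-b_2(t,x)u-c_2(t,x)v\big),& x\in\RR^N,
\end{cases}
\end{equation}
where
\[
\D=\K-I,\qquad (\K\phi)(x)=\int_{\RR^N}\kappa(y-x)\phi(y)\,dy .
\]
The kernel $\kappa$ is $C^1$, has integral $1$, is positive for $|x|<r_0$, and
vanishes elsewhere. It need not be symmetric. The coefficients satisfy the
following hypothesis.

\medskip
\noindent{\bf (HB0)} {\it The functions $a_j,b_j,c_j$ $(j=1,2)$ are continuous,
$T$-periodic in $t$ and $p_i$-periodic in $x_i$, and $b_j,c_j>0$.}
\medskip

For random dispersal and constant coefficients, the basic results on spreading
and linear determinacy are due to Lewis, Li and Weinberger \cite{LLW,WLL}. See
\cite{AO,Hu} for refinements and \cite{FYZ,WWO} for periodic habitats. For a single
species with nonlocal dispersal in a time and space periodic habitat, the
spreading speed was found by Rawal, Shen and Zhang \cite{RSZ}. The theorems
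considered here were established for \eqref{main} by Kong, Rawal and Shen
\cite{KRS}. Later work treats traveling waves \cite{BLS}, general cooperative
systems \cite{BSS}, and localized perturbations of the habitat \cite{KNS}.

The objective of this paper is to prove all three theorems of \cite{KRS} directly
from the maximum principle. To state them, let $X$ be the space of bounded
uniformly continuous functions on $\RR^N$, let $X_p\subset X$ consist of the
functions that are $p_i$-periodic in each $x_i$, and let $\mathcal X_p$ be the
space of continuous $T$-periodic maps $\RR\to X_p$. All carry the supremum norm.
For $a\in\mathcal X_p$, $\xi\in S^{N-1}$ and $\mu\in\RR$, put
\[
(\K_{\xi,\mu}\phi)(x)=\int_{\RR^N}e^{-\mu(y-x)\cdot\xi}\kappa(y-x)\phi(y)\,dy,
\]
and define the {\it principal spectrum point}
\[
\lambda_0(\xi,\mu,a)=\sup\{{\rm Re}\,\lambda \mid
\lambda\in\sigma(-\partial_t+\K_{\xi,\mu}-I+a)\},
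\]
where the operator acts on $\mathcal X_p$. We write $\lambda_0(a)$ when $\mu=0$.

\medskip
\noindent{\bf (HB1)} {\it $\lambda_0(a_1)>0$ and $\lambda_0(a_2)>0$.}
\medskip

Under (HB1), each of the equations $u_t=\D u+u(a_1-b_1u)$ and
$v_t=\D v+v(a_2-c_2v)$ has exactly one positive solution in $\mathcal X_p$
\cite[Theorem E]{RS}. Denote these by $u^*$ and $v^*$, and set
\[
m_1=a_1-c_1v^*,\qquad m_2=a_2-c_2v^*.
\]

\noindent{\bf (HB2)} {\it $\lambda_0(m_1)>0$ and $\lambda_0(a_2-b_2u^*)<0$.
Moreover, every solution of \eqref{main} with nonnegative initial data in
$X_p\times X_p$ and $u(0,\cdot)\not\equiv0$ satisfies $(u-u^*,v)\to(0,0)$
uniformly in $x$ as $t\to\infty$.}
\medskip

In terms of $u$ and $w=v^*-v$, system \eqref{main} reads
\begin{equation}\label{coop}
\begin{cases}
u_t=\D u+m_1u-u\,(b_1u-c_1w),\\
w_t=\D w+m_2w+(v^*-w)(b_2u-c_2w).
\end{cases}
\end{equation}
We write $W=(u,w)$ and $W^*=(u^*,v^*)$. Inequalities between pairs are
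componentwise, and a scalar added to a pair is added to both components. From now
on, a {\it solution} means a solution of \eqref{coop} for $t\ge0$ with
$W(0,\cdot)\in X\times X$ and $0\le W(0,\cdot)\le W^*(0,\cdot)$. It is
{\it front-like} in the direction $\xi$ if there are $\e>0$ and $\rho_0>0$ with
\begin{equation}\label{front}
\begin{gathered}
W(0,\cdot)\le W^*(0,\cdot)-\e,\\
W(0,x)\ge\e\ \text{ for }x\cdot\xi\le-\rho_0,\qquad
W(0,x)=0\ \text{ for }x\cdot\xi\ge\rho_0 .
\end{gathered}
\end{equation}
These are the initial data considered in \cite{KRS}.

\begin{definition}[\cite{KRS}]
Let $\cinf$ be the supremum of the numbers $c$ such that every front-like solution
satisfies
\[
\lim_{t\to\infty}\ \sup_{x\cdot\xi\le ct}|W(t,x)-W^*(t,x)|=0 .
\]
Let $\csup$ be the infimum of the numbers $c$ such that every front-like solution
satisfies
\[
\lim_{t\to\infty}\ \sup_{x\cdot\xi\ge ct}|W(t,x)|=0 .
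\]
Here $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. The {\rm spreading speed
interval} in the direction $\xi$ is $[\cinf,\csup]$.
\end{definition}

Since $\min u^*>0$, we have $\cinf\le\csup$. Put
\[
\lambda_\xi(\mu)=\lambda_0(\xi,\mu,m_1),\qquad
\clin=\inf_{\mu>0}\frac{\lambda_\xi(\mu)}{\mu}.
\]
The first two theorems require no further hypothesis.

\begin{theorem}[Finiteness and lower bound]\label{thm1}
Assume (HB0)--(HB2). For every $\xi\in S^{N-1}$, the numbers $\cinf$ and $\csup$
are finite, and $\cinf\ge\clin$.
\end{theorem}

\begin{theorem}[Single spreading speed]\label{thm2}
Assume (HB0)--(HB2), and suppose that the coefficients do not depend on $x$. Then
$\cinf=\csup$ for every $\xi\in S^{N-1}$.
\end{theorem}

Linear determinacy is proved in \cite{KRS} under (HL0) together with either (HL1)
or (HL2) below. All inequalities are required for all $(t,x)$.

\medskip
\noindent{\bf (HL0)} {\it $b_2u^*\ge c_2v^*$.}

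\smallskip
\noindent{\bf (HL1)} {\it $m_1-m_2\ge(b_2-c_2)v^*$, $b_1\ge c_1$, and $b_2\ge c_2$.}

\smallskip
\noindent{\bf (HL2)} {\it $m_1-m_2\ge(sb_2-c_2)v^*$ for both $s=\max c_1/\min b_1$
and $s=\max c_2/\min b_2$.}
\medskip

We need only the following condition, in which $s^+=\max\{s,0\}$.

\medskip
\noindent{\bf (HL)} {\it There is a constant $k>0$ such that $kc_1\le b_1$ and
$k(m_1-m_2)\ge(b_2-kc_2)^+v^*$.}
\medskip

Hypothesis (HL1) implies (HL) with $k=1$. Hypothesis (HL2) implies (HL) with $1/k$
equal to the larger of the two values of $s$, since then $kc_1\le b_1$ and
$kc_2\le b_2$.

\begin{theorem}[Linear determinacy]\label{thm3}
Assume (HB0)--(HB2) and (HL). Then for every $\xi\in S^{N-1}$,
\[
\cinf=\csup=\clin .
\]
In particular, this holds under (HL1) or (HL2), whether or not (HL0) is satisfied.
\end{theorem}

Some comments on the proofs and their sources are in order.

First, the upper bound in Theorem \ref{thm3} is obtained by comparing $(u,w)$ with
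$(U,kU)$, where $U$ solves $U_t=\D U+m_1U$. The proof in \cite{KRS} perturbs the
coefficients so that a principal eigenfunction exists, solves an inhomogeneous
periodic problem for a second component, truncates the resulting pair at $W^*$,
and checks integral inequalities period by period. None of these steps is needed
here, and (HL0), which served the truncation, disappears. The use of a constant
ratio $k$ comes from \cite[Lemma 4.2]{KRS}, where it bounds the ratio of the two
components of an eigenfunction, following the criterion of \cite{LLW}. Upper
solutions with proportional components are also familiar from the study of minimal
wave speeds; see \cite{AO}. We apply the ratio to the solution itself.

Second, Theorem \ref{thm2} is deduced in \cite{KRS} from the traveling wave theory
of Fang and Zhao \cite{FZ}. Here it follows from the observation that an advance
made once can be repeated (Lemma \ref{repeat}). This idea underlies Weinberger's
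recursion method \cite{We1,We2}. Lemma \ref{relax}, which prepares for it, takes
the place of \cite[Lemmas 3.2--3.4]{KRS}.

Third, the lower bound in Theorem \ref{thm1} rests in \cite{KRS} on the scalar
spreading theorem \cite[Theorem 4.1]{RSZ}, whose proof uses the simplicity and
smooth dependence of principal eigenvalues. We prove what is needed instead
(Proposition \ref{linear}), by adapting the subadditivity proof of Cram\'er's
theorem \cite{BZ,CP}. Apart from standard facts on differential equations in Banach
spaces, the only result we quote is the existence and uniqueness of $u^*$ and
$v^*$, which is needed to state the theorems.

\begin{remark}
Theorem \ref{thm3} covers cases that \cite{KRS} does not. Take
$a_1=b_1=a_2=c_2=1$, $c_1=\frac14$ and $b_2=2+\frac32\sin t$, so that $u^*=v^*=1$.
For data as in (HB2), comparison with logistic equations gives in turn
$\limsup v\le1$, $\liminf u\ge\frac34$, $v\to0$ and $u\to1$. Thus (HB0)--(HB2) hold.
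Each of (HL0), (HL1) and (HL2) fails, while (HL) holds with $k=4$.
\end{remark}

Section 2 contains the comparison principle and two facts on the scalar linear
equation. Theorems \ref{thm1} and \ref{thm2} are proved in Section 3, and Theorem
\ref{thm3} in Section 4. Section 5 comments on other dispersal operators.

\section{Preliminary Results}

For the rest of the paper, (HB0)--(HB2) are assumed and $\xi$ is fixed. We write
$H_\rho$ for the indicator function of the half-space $\{x\cdot\xi\le\rho\}$,
$B_R(x)$ for an open ball, and $\NN=\{1,2,\dots\}$.

\subsection{Comparison principle}

We begin with a standard maximum principle.

\begin{lemma}\label{mp}
Let $z=(z_1,\dots,z_d)$ be a locally bounded Borel function on
$[t_0,t_1]\times\RR^N$ that is bounded below and $C^1$ in $t$. Let $h_{ij}(t,x)$ be
bounded, with $h_{ij}\ge0$ for $i\ne j$. Suppose that $z(t_0,\cdot)\ge0$ and that,
for each $i$,
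\[
\partial_tz_i\ge\D z_i+\sum_jh_{ij}z_j\quad\text{at the points where }z_i<0 .
\]
Then $z\ge0$.
\end{lemma}

\begin{proof}
Let $\theta(t)$ be the supremum of $(-z_i(s,x))^+$ over all $i$, all $x$, and
$s\in[t_0,t]$. Where $z_i<0$ we have $\partial_tz_i\ge-C\theta(t)$, with
$C=1+\sum_{i,j}\sup|h_{ij}|$. Integrating from the last preceding zero of
$z_i(\cdot,x)$ gives $\theta(t)\le C\int_{t_0}^t\theta(s)\,ds$. By Gronwall's
inequality, $\theta=0$.
\end{proof}

System \eqref{main} is a locally Lipschitz differential equation in $X\times X$.
Applying Lemma \ref{mp} first to $u$ and $v$, and then to $u^*-u$ and $v^*-v$, shows
that the region $0\le W\le W^*$ is invariant. Hence solutions exist for all $t\ge0$.
This region is convex, and on it the Jacobian of the reaction terms in
\eqref{coop} is bounded, with off-diagonal entries $c_1u\ge0$ and $b_2(v^*-w)\ge0$.

\begin{lemma}\label{compare}
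There are constants $A,\gamma>0$ with the following property. If $\zeta\in S^{N-1}$
and two solutions satisfy $\tilde W(0,x)\le W(0,x)$ for $x\cdot\zeta\le\rho$, then
\[
\tilde W(t,x)\le W(t,x)+Ae^{\gamma t+x\cdot\zeta-\rho}
\qquad(t\ge0,\ x\in\RR^N).
\]
In particular, letting $\rho\to\infty$, solutions that are ordered initially remain
ordered.
\end{lemma}

\begin{proof}
The difference $W-\tilde W$ solves a linear system $z_t=\D z+hz$, where $h$ is an
average of the Jacobian above. Let $A$ bound $u^*$ and $v^*$, and let $\gamma$ be
$e^{r_0}$ plus a bound for the absolute row sums of the Jacobian. Then
$E=Ae^{\gamma t+x\cdot\zeta-\rho}(1,1)$ satisfies $E_t\ge\D E+hE$. Apply Lemma
\ref{mp} to $W-\tilde W+E$.
\end{proof}

Comparing a front-like solution with the zero solution, with $\zeta=-\xi$, we get
\begin{equation}\label{tail}
W(t,x)\le Ae^{\gamma t-x\cdot\xi+\rho_0}.
\end{equation}

\subsection{Principal spectrum points as growth rates}

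Let $\Psi(t)$ be the solution operator, from time $0$ to time $t$, of
\begin{equation}\label{lin}
U_t=\D U+m_1(t,x)U .
\end{equation}
It acts on Borel functions of at most exponential growth, because $\K$ is bounded in
each norm $\sup e^{-\alpha|x|}|\phi(x)|$. For a large constant $C$, the Picard series
for $e^{Ct}U$ involves only positive operators. Hence $\Psi(t)$ preserves order.
Moreover, for $\phi\ge0$, the function $\Psi(t)\phi$ increases with the coefficient
$m_1$ and is at least $e^{-Ct}e^{t\K}\phi$. Now $\K^j\one_{B_\eta(x)}$ is continuous and
positive on $B_{jr_0}(x)$, and $\K$ commutes with translations. So for all
$\eta,R>0$ there is $\beta>0$ such that
\begin{equation}\label{spread}
\Psi(T)\one_{B_\eta(x)}\ge\beta\,\one_{B_R(x)}\qquad\text{for all }x\in\RR^N .
\end{equation}
By periodicity, $\Psi(nT)=\Psi(T)^n$. The operators
\[
\Phi_\mu(t)\phi=e^{\mu x\cdot\xi}\,\Psi(t)\big(e^{-\mu x\cdot\xi}\phi\big)
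\]
are the solution operators of $\phi_t=(\K_{\xi,\mu}-I+m_1)\phi$ on $X_p$. They are
invertible and positive, and $\|\Phi_\mu(t)\|=\|\Phi_\mu(t)1\|_\infty$. The next fact is
known \cite{RS,RSZ}; we recall its proof.

\begin{proposition}\label{growth}
For every $\mu\in\RR$, $\ \lambda_\xi(\mu)=\lim_{t\to\infty}t^{-1}\ln\|\Phi_\mu(t)\|$.
\end{proposition}

\begin{proof}
Let $h\in\mathcal X_p$. By variation of constants, a solution of
$-\phi_t+(\K_{\xi,\mu}-I+m_1-\lambda)\phi=h$ is $T$-periodic exactly when
\[
\big(I-e^{\lambda T}\Phi_\mu(T)^{-1}\big)\phi(0)
=\int_0^Te^{\lambda s}\Phi_\mu(s)^{-1}h(s)\,ds .
\]
As $h$ varies, the right side takes every value in $X_p$. So $\lambda$ lies in the
spectrum if and only if $e^{\lambda T}\in\sigma(\Phi_\mu(T))$. The spectral radius
formula finishes the proof.
\end{proof}

\subsection{Spreading for the linear single species equation}

\begin{proposition}\label{linear}
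If $c<\clin$, there are $n\in\NN$ and $\theta>1$ such that
\[
\Psi(nT)H_\rho\ge\theta H_{\rho+cnT}\qquad\text{for all }\rho\in\RR .
\]
\end{proposition}

\begin{proof}
For $n\in\NN$ and $r\in\ZZ$, put
\[
F(n,r,x)=\big(\Psi(nT)H_{x\cdot\xi-cnT-r}\big)(x),\qquad g(n,r)=\inf_xF(n,r,x).
\]
The function $F$ is periodic in $x$ and nonincreasing in $r$. The number $g(n,r)$ is
the largest constant such that $\Psi(nT)H_\rho\ge g(n,r)H_{\rho+cnT+r}$ for all $\rho$.
Hence
\[
g(n+n',r+r')\ge g(n,r)\,g(n',r'),
\]
and $g>0$ by \eqref{spread}. We must show that $g(n,0)>1$ for some $n$. Suppose instead
that $g(n,0)\le1$ for all $n$.

First, we bound $g$ by an exponential. Let
\[
\mu=\inf_{n,r\in\NN}\frac{-\ln g(n,r)}{r}\in[0,\infty).
\]
For $r,r'\in\NN$ we have $g(n,r)^{r'}g(n',-r')^{r}\le g(r'n+rn',0)\le1$, and so
$\ln g(n',-r')\le\mu r'$. Therefore
\begin{equation}\label{gbound}
g(n,r)\le e^{-\mu r}\qquad\text{for all }n\in\NN,\ r\in\ZZ .
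\end{equation}

Next, we transfer this bound to $F$. Given $\e>0$, choose $\eta\in(0,1)$ such that
$m_1(t,x+y)\ge m_1(t,x)-\e$ whenever $|y|<\eta$. Comparing \eqref{lin} with its
translate by such a $y$ gives
\[
(\Psi(t)H_{\rho+1})(x+y)\ge e^{-\e t}(\Psi(t)H_\rho)(x).
\]
Fix $n,r,x$ and take $\rho=x\cdot\xi-cnT-r$. We obtain
$\Psi(nT)H_{\rho+1}\ge e^{-\e nT}F(n,r,x)\one_{B_\eta(x)}$. Apply $\Psi(T)$ and use
\eqref{spread} with $R=p_1+\dots+p_N$. For an integer $J\ge R+|c|T+1$ and every
$x'\in B_R(x)$, this gives
\[
F(n+1,r-J,x')\ge\big(\Psi((n+1)T)H_{\rho+1}\big)(x')\ge\beta e^{-\e nT}F(n,r,x).
\]
The ball $B_R(x)$ contains a period cell, so the infimum of the left side over $x'$ is
$g(n+1,r-J)$. By \eqref{gbound},
\begin{equation}\label{Fbound}
F(n,r,x)\le C_\e\,e^{\e nT-\mu r},\qquad C_\e=e^{\mu J}/\beta .
\end{equation}

Finally, we sum over $r$. Choose $M\in\NN$ with $e^M\ge e^{-\nu cT}\|\Phi_\nu(T)\|$ for
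$\nu=\mu\pm1$. Every real $s$ satisfies
\[
e^{\mu s}\le\sum_{|r|\le Mn}e^{\mu(r+1)}\one_{\{s\ge r\}}
+e^{-Mn}\big(e^{(\mu+1)s}+e^{(\mu-1)s}\big),
\]
as one sees by treating $|s|\le Mn$ and $|s|>Mn$ separately. Substitute
$s=(x-y)\cdot\xi-cnT$, apply $\Psi(nT)$ in the variable $y$, and evaluate at $x$. Then
$\one_{\{s\ge r\}}$ becomes $F(n,r,x)$, and $e^{\nu s}$ becomes
$e^{-\nu cnT}(\Phi_\nu(nT)1)(x)$. By \eqref{Fbound} and the choice of $M$,
\[
e^{-\mu cnT}\|\Phi_\mu(nT)\|\le(2Mn+1)\,e^\mu C_\e\,e^{\e nT}+2 .
\]
Since $\e$ is arbitrary, Proposition \ref{growth} gives $\lambda_\xi(\mu)\le c\mu$. This
contradicts (HB2) if $\mu=0$, and contradicts $c<\clin$ if $\mu>0$.
\end{proof}

\section{Spreading Speeds and the Proofs of Theorems \ref{thm1} and \ref{thm2}}

Both theorems are derived from the following two lemmas. We use freely that
shifting a solution in time by an element of $T\NN$ gives another solution.

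\begin{lemma}\label{relax}
Let $0<\delta<\min u^*$ and $\e>0$. For every sufficiently large $\tau$ there is $L$
such that, for all solutions and all $\rho\in\RR$, the inequality
$u(0,\cdot)\ge\delta H_\rho$ implies
\[
W(t,x)\ge W^*(t,x)-\e\qquad\text{for }\tau\le t\le2\tau,\quad x\cdot\xi\le\rho-L .
\]
\end{lemma}

\begin{proof}
Let $Z$ be the solution with constant initial value $(\delta,0)$. By (HB2), if $\tau$ is
large, then $Z\ge W^*-\e/2$ for $t\ge\tau$. By Lemma \ref{compare},
$W\ge Z-Ae^{\gamma t+x\cdot\xi-\rho}$. Choose $L$ with $Ae^{2\gamma\tau-L}\le\e/2$.
\end{proof}

\begin{lemma}\label{repeat}
Let $0<\delta<\min u^*$, $S\in T\NN$ and $\ell\in\RR$. Suppose that, for all solutions
and all $\rho\in\RR$,
\begin{equation}\label{step}
u(0,\cdot)\ge\delta H_\rho\quad\Longrightarrow\quad u(S,\cdot)\ge\delta H_{\rho+\ell}.
\end{equation}
Then $\cinf\ge\ell/S$.
\end{lemma}

\begin{proof}
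Let $W$ be front-like. By \eqref{front} and Lemma \ref{relax}, there are $t_0\in T\NN$ and
$\rho$ with $u(t_0,\cdot)\ge\delta H_\rho$. By \eqref{step},
$u(t_0+jS,\cdot)\ge\delta H_{\rho+j\ell}$ for all $j\ge0$.

Given $\e>0$, take $\tau\ge S$ and $L$ from Lemma \ref{relax}. For each large $t$ there is
$j\ge0$ with $\tau\le t-t_0-jS\le2\tau$. Then $W^*-\e\le W\le W^*$ at $(t,x)$ whenever
\[
x\cdot\xi\le\rho+j\ell-L=(\ell/S)\,t+O(1).
\]
Hence $W-W^*\to0$ uniformly on $\{x\cdot\xi\le ct\}$ for every $c<\ell/S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{tail}, $\csup\le\gamma$. Lemma \ref{relax} with $\delta=\e=\frac12\min u^*$ and
$\tau\in T\NN$ gives \eqref{step} with $S=\tau$ and $\ell=-L$. So $\cinf>-\infty$, and the
interval is finite.

Let $c<\clin$, take $n$ and $\theta$ from Proposition \ref{linear}, and put $S=nT$.
Choose $\e>0$ with $\theta e^{-\e S}\ge1$. Then choose $\delta\in(0,\min u^*)$ with
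$\delta b_1\Psi(t)1\le\e$ on $[0,S]\times\RR^N$. Suppose that $u(0,\cdot)\ge\delta H_\rho$,
and set
\[
z=u-\delta e^{-\e t}\Psi(t)H_\rho\qquad(0\le t\le S).
\]
Where $z<0$ we have $b_1u\le\e$, so \eqref{coop} gives $z_t\ge\D z+(m_1-\e)z$ there. By
Lemma \ref{mp}, $z\ge0$. Thus $u(S,\cdot)\ge\delta H_{\rho+cS}$, and Lemma \ref{repeat}
yields $\cinf\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By uniqueness, $W^*$ does not depend on $x$. Spatial translates of solutions are
therefore solutions. Let $W$ be front-like and let $c>\cinf$.

First, we show that
\begin{equation}\label{uzero}
\lim_{t\to\infty}\ \sup_{x\cdot\xi\ge ct}u(t,x)=0 .
\end{equation}
If not, there are $\delta\in(0,\min u^*)$, $t_n\to\infty$ and $x_n$ such that
\[
u(t_n,x_n)\ge\delta,\qquad x_n\cdot\xi\ge ct_n-|c|T,\qquad t_n\in T\NN .
\]
Here we have rounded the times up to multiples of $T$, which only lowers $\delta$ by a
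fixed factor because $u_t\ge-Cu$. Take $\e,\rho_0$ from \eqref{front}, and then take
$\tau\in T\NN$ and $L$ from Lemma \ref{relax}.

Let $\tilde W=(\tilde u,\tilde w)$ be any solution with
$\tilde u(0,\cdot)\ge\delta H_\rho$. If $y\cdot\xi\ge\rho_0+L-\rho$, then
\[
\tilde W(\tau,x)\ge W(0,x+y)\qquad\text{for all }x .
\]
Indeed, for $x\cdot\xi\le\rho-L$ the left side is at least $W^*(0)-\e$, and for all other
$x$ the right side is zero. By Lemma \ref{compare},
$\tilde u(\tau+t_n,x)\ge u(t_n,x+y)$ for all $x$ and all such $y$. Taking $y=x_n-x$, we
find that
\[
\tilde u(\tau+t_n,x)\ge\delta\qquad\text{whenever }
x\cdot\xi\le\rho+x_n\cdot\xi-\rho_0-L .
\]
This is \eqref{step}, so Lemma \ref{repeat} gives
\[
\cinf\ge\frac{ct_n-|c|T-\rho_0-L}{t_n+\tau}\longrightarrow c ,
\]
a contradiction. This proves \eqref{uzero}.

Next, we treat $w$. Since $v^*_t=m_2v^*$, the ratio $\omega=w/v^*\in[0,1]$ satisfies
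\begin{equation}\label{omega}
\omega_t=\D\omega+(1-\omega)(b_2u-c_2v^*\omega).
\end{equation}
Let $\hat\kappa(\mu)=\int\kappa(y)e^{-\mu y\cdot\xi}dy$. As $\Phi_\mu(t)1$ is constant in
$x$, Proposition \ref{growth} and (HB2) give
\[
\lambda_\xi(\mu)=\hat\kappa(\mu)-1+\lambda_\xi(0)>\hat\kappa(\mu)-1 .
\]
By Theorem \ref{thm1}, $c>\clin$. So there is $\mu>0$ with $\hat\kappa(\mu)-1<c\mu$.

Given $\e>0$, use \eqref{uzero} to choose $t_0$ such that $b_2u\le\e c_2v^*$ for
$t\ge t_0$ and $x\cdot\xi\ge ct$. Then use \eqref{tail} to choose $L\ge0$ such that
$\omega(t_0,x)\le\e$ for $x\cdot\xi\ge ct_0+L$. Put
\[
E=e^{-\mu(x\cdot\xi-ct-L)},\qquad z=\e+E-\omega\qquad(t\ge t_0).
\]
Then $E_t\ge\D E$ and $z(t_0,\cdot)\ge0$. Where $z<0$, we have $\omega>\e$ and $E<1$, hence
$x\cdot\xi>ct$. At such points the last term in \eqref{omega} is nonpositive, and so
$z_t\ge\D z$. By Lemma \ref{mp}, $\omega\le\e+E$ for $t\ge t_0$.

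Since $\e$ is arbitrary, $w\to0$ uniformly on $\{x\cdot\xi\ge c't\}$ for every $c'>c$.
Together with \eqref{uzero}, this shows that $\csup\le c$. Now let $c$ decrease to $\cinf$.
\end{proof}

\section{Linear Determinacy and the Proof of Theorem \ref{thm3}}

The theorem follows from one comparison lemma.

\begin{lemma}\label{key}
Assume (HL). Let $W$ be a solution, and let $U=\Psi(t)U_0$ with $U_0\ge0$. If
$W\le(U,kU)$ at $t=0$, then $W\le(U,kU)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Put $z_1=U-u$ and $z_2=kU-w$, and recall that $v=v^*-w\in[0,v^*]$. We have
\begin{align*}
b_1u-c_1w&=(b_1-kc_1)u-kc_1z_1+c_1z_2,\\
b_2u-c_2w&=(b_2-kc_2)U-b_2z_1+c_2z_2 .
\end{align*}
Subtracting \eqref{coop} from the equations for $U$ and $kU$ therefore gives
\begin{equation}\label{identity}
\begin{aligned}
\partial_tz_1&=\D z_1+(m_1-kc_1u)z_1+c_1u\,z_2+(b_1-kc_1)u^2,\\
\partial_tz_2&=\D z_2+b_2v\,z_1+(m_2-c_2v)z_2+\big[k(m_1-m_2)-(b_2-kc_2)v\big]U .
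\end{aligned}
\end{equation}
By (HL), the last term in each line is nonnegative. The coefficients of $z_1$ and $z_2$
are bounded, and the off-diagonal ones, $c_1u$ and $b_2v$, are nonnegative. Since
$U\ge0$, both $z_1$ and $z_2$ are bounded below. Lemma \ref{mp} gives $z_1,z_2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $W$ be front-like and let $\mu>0$. For large $M$, the function
$U_0=Me^{-\mu x\cdot\xi}$ satisfies $W(0,\cdot)\le(U_0,kU_0)$. By Lemma \ref{key} and
Proposition \ref{growth},
\[
u(t,x)+w(t,x)\le(1+k)Me^{-\mu x\cdot\xi}\|\Phi_\mu(t)\|
=e^{-\mu x\cdot\xi+(\lambda_\xi(\mu)+o(1))t}\qquad(t\to\infty),
\]
where $o(1)$ does not depend on $x$. Hence $\csup\le\lambda_\xi(\mu)/\mu$ for every
$\mu>0$. Combining this with Theorem \ref{thm1}, we obtain
$\clin\le\cinf\le\csup\le\clin$.
\end{proof}

\section{Remarks on Random and Discrete Dispersal}

The identities \eqref{identity} use only that the two species have the same linear
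dispersal operator. They are unchanged when $\D$ is the Laplacian or a lattice
Laplacian, so Lemma \ref{key} carries over wherever the corresponding maximum principle
applies. If the species disperse at different rates $d_1$ and $d_2$, the second identity
acquires the term $k(d_1-d_2)\D U$, whose sign then has to be controlled separately.

The proof of Theorem \ref{thm2} uses invariance under all spatial translations. We do
not settle the question, raised in \cite{KRS}, of whether $\cinf=\csup$ in every time
and space periodic habitat.

\end{document}
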